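\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dc}{\rho^{\mathrm{Conv}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\N}{\mathcal N}
\newcommand{\law}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\allowdisplaybreaks[2]
\title{Optimal Berry--Esseen rates for Polyak--Ruppert averaged linear
stochastic approximation with unbounded and Markovian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

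\begin{document}
\maketitle

\begin{abstract}
We bound the convex distance between the Polyak--Ruppert average in linear
stochastic approximation and the Gaussian law with the same mean and
covariance. The observations form a uniformly geometrically ergodic Markov
chain, and the steps decay as $k^{-\gamma}$ with any $0<\gamma<1$. If the
noise has $p\in(2,3]$ moments and the random matrices have $q\in[2,p]$
moments, the error is $O(n^{1-\bar p/2})$ with
$\bar p=\min\{p,q(1+\gamma)\}$. This exponent is optimal for all
$(p,q,\gamma)$. For $\gamma\ge1/2$, the rate $n^{-1/2}$, previously known
for bounded i.i.d.\ coefficients, thus requires only three moments of the
noise and two of the matrices. We also find the exact order of the distance
to the Polyak--Juditsky limit.
\end{abstract}

\section{Introduction}\label{sec:intro}

The method of Robbins and Monro \cite{rm} solves an equation
$\E F(\theta^\star,Z)=0$ using one noisy value of $F$ per iteration. We
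consider linear stochastic approximation (LSA), where
$F(\theta,z)=A(z)\theta-b(z)$ and $\theta\in\mathbb R^d$. If $\bar A$ and
$\bar b$ are the means of $A$ and $b$ under the stationary law of the
observations $(Z_k)$, the target is the solution of
$\bar A\theta^\star=\bar b$. For a deterministic $\theta_0$ and steps
$\alpha_k\asymp k^{-\gamma}$, the iterates and their average
\cite{ruppert,pj} are
\begin{equation}\label{eq:lsa}
 \theta_k=\theta_{k-1}-\alpha_k\{A(Z_k)\theta_{k-1}-b(Z_k)\},\qquad
 \bar\theta_n=\frac1n\sum_{k=0}^{n-1}\theta_k .
\end{equation}
Inference on $\theta^\star$ rests on the Polyak--Juditsky limit theorem \cite{pj},
\begin{equation}\label{eq:clt}
 T_n:=\sqrt n(\bar\theta_n-\theta^\star)\ \xrightarrow{\mathrm d}\
 \N(0,\Sigma_\infty),\qquad
 \Sigma_\infty=\bar A^{-1}\Sigma_\eps\bar A^{-\top},
\end{equation}
in which $\Sigma_\eps$ is the long-run covariance of the noise
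$F(\theta^\star,Z_k)$.

For i.i.d.\ observations, the error in \eqref{eq:clt} over convex sets was
bounded by $n^{-1/4}$, up to logarithms, in \cite{samsonov} and by $n^{-1/3}$
in \cite{wu,butyrin}. Bounds with explicit dimension dependence for temporal
difference learning are given in \cite{cai}. Butyrin, Moulines, Naumov and
Samsonov \cite[Theorem~2.1]{bmns} reached the classical order. Let $\Sigma_n$
be the covariance of the linear part of $T_n$, see \eqref{eq:targets}. For
bounded i.i.d.\ coefficients and $1/2\le\gamma<1$, they showed that $T_n$ is
within $O(n^{-1/2})$ of $\N(0,\Sigma_n)$ and within $O(n^{\gamma-1})$ of
$\N(0,\Sigma_\infty)$.

The known rates for Markovian observations are slower. The order $n^{-1/4}$,
up to logarithms, was obtained for scalar projections in \cite{markovlsa} and
over convex sets for temporal difference learning in \cite{markovtd}. Here
$T_n$ has a bias of order $n^{1/2-\gamma}$. In dimension one and under fourth
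moments, Cai, Qin and Zhang \cite{cqz} subtracted this bias and proved a bound
of order $n^{-\gamma/2}$ at the finite-sample variance, for $1/2<\gamma<1$.

All three restrictions in \cite{bmns} enter its proof. Boundedness is required
by the Stein coupling inequality applied there. Independence gives the
orthogonality behind the expansion of the iterates. The condition
$\gamma\ge1/2$ keeps $\Sigma_n$ within $O(n^{-1/2})$ of the covariance of $T_n$.

\paragraph{Main contributions.}
We remove the three restrictions together. For uniformly geometrically ergodic
observations and every $0<\gamma<1$, third moments suffice for $T_n$ to be
within $O(n^{-1/2})$ of the Gaussian law with the same mean and covariance.
More generally, we find the optimal exponent as a function of $\gamma$ and of
the numbers of moments of the noise and of the matrices. The dependence of the
bound on the dimension is explicit. In particular, the two bounds of
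\cite{bmns} hold for i.i.d.\ data with square-integrable matrices and three
moments of the noise. The bias-corrected rate $n^{-\gamma/2}$ of \cite{cqz}
improves to $n^{-1/2}$ in every dimension. We also show that, for i.i.d.\ data
with random matrices having more than two moments, the error in \eqref{eq:clt}
has exact order $n^{-\min\{\gamma,1-\gamma\}}$.

We do not approximate $T_n$ by a truncated expansion. Instead we write
$T_n-\E T_n$ exactly as a martingale and apply a new Berry--Esseen bound,
Theorem~\ref{thm:mart}. Its proof is a Lindeberg argument in which the
unrevealed increments are replaced by a Gaussian vector with their conditional
covariance. The error of each step depends on recent observations. The key
point is that the partial sum remains nearly smooth conditionally on those
observations. To see this, we cut it at an earlier random time at which past
and future interact weakly, and apply induction to the part before the cut.

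\paragraph{Related work.}
Lindeberg's method with induction and a remaining conditional variance was
used for martingales by Bolthausen \cite{bolthausen}, who showed that a
logarithmic loss is unavoidable in general. For recent multivariate arguments
of this kind see \cite{wumart,wass}. The convex-distance bound in \cite{wumart}
assumes a deterministic predictable quadratic variation and contains a factor
$\log^3n$. Our smoothing function and the factor $d^{1/4}$ come from Bentkus
\cite{bentkus}. Our dependence conditions are modelled on the physical
dependence measure \cite{wbwu}, under which Jirak \cite{jirak} proved optimal
rates for scalar stationary sequences. The Poisson equation is a standard tool
for Markovian recursions \cite{bmp}, and the bias for $0<\gamma<1$ is studied
in \cite{lauand}. Zhang and Xie \cite{zx} proved the sharp order
$n^{1/2-\gamma}+n^{\gamma-1}$ in \eqref{eq:clt} in Wasserstein distance, also
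for nonlinear recursions. We do not treat the harmonic schedule $\gamma=1$ or
the bootstrap results of \cite{bmns}.

\paragraph{Notation.}
The symbol $\|\cdot\|$ stands for the Euclidean and operator norms,
$\|\cdot\|_*$ for the nuclear norm, and $\langle B,B'\rangle=\tr(B^\top B')$.
Matrix products have later factors on the left. For random vectors or their
laws, $\dc(U,U')=\sup_D|\Pp(U\in D)-\Pp(U'\in D)|$, with $D$ ranging over
convex Borel sets. With $\eta\sim\N(0,I_d)$, put
\[
 \Phi_Vh(x)=\E h(x+V^{1/2}\eta),\qquad
 \partial_uD=\{x:\dist(x,D)\vee\dist(x,D^c)\le u\}.
\]
The relations $\lesssim$, $\gtrsim$ and $\asymp$ refer to $n\to\infty$ for a
fixed model.

\section{Main results}\label{sec:main}

\subsection{Assumptions and upper bounds}
Let $\eps(z)=A(z)\theta^\star-b(z)$ and $\widetilde A(z)=A(z)-\bar A$. A
subscript $k$ on $A$, $\widetilde A$ or $\eps$ means evaluation at $Z_k$, and
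$e_k=\theta_k-\theta^\star$.

\paragraph{A1.} $(Z_k)_{k\ge0}$ is a Markov chain on a standard Borel space,
with kernel $\mathsf P$, invariant law $\pi$ and any initial law. There are an
integer $r\ge1$, a number $0<\beta<1$ and a probability measure $\nu$ such
that $\mathsf P^r(z,\cdot)\ge\beta\nu$ for all $z$.

\medskip
This minorization is equivalent to uniform geometric ergodicity
\cite[Theorem~16.0.2]{mt}. It includes i.i.d.\ observations, for which the
next assumption involves ordinary moments.

\paragraph{A2.} The means $\bar A=\pi(A)$ and $\bar b=\pi(b)$ exist, and
$-\bar A$ is Hurwitz. For some $2<p\le3$ and $2\le q\le p$,
\[
 \sup_z\int\|A(y)\|^q\,\mathsf P(z,dy)\le C_A^q,\qquad
 \sup_z\int\|\eps(y)\|^p\,\mathsf P(z,dy)\le C_\eps^p .
\]
The matrix $\Sigma_\eps=\E_\pi[\eps_0\eps_0^\top]+
\sum_{l\ge1}\E_\pi[\eps_0\eps_l^\top+\eps_l\eps_0^\top]$ is positive definite.

\paragraph{A3.} $\alpha_k=c_0(k+k_0)^{-\gamma}$ with $0<\gamma<1$, $c_0>0$ and
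$k_0\ge0$.

\medskip
Let $Q\succ0$ solve $\bar A^\top Q+Q\bar A=I_d$. We call a constant
\emph{structural} if it depends only on
$r,\beta,p,q,C_A,\|Q\|,c_0,k_0,\gamma$. Set
\[
 a_n=\E T_n,\qquad \Xi_n=\Cov(T_n),\qquad
 \kappa=\frac{C_\eps+\|e_0\|}{\lambda_{\min}(\Sigma_\eps)^{1/2}},\qquad
 \bar p=\min\{p,q(1+\gamma)\}.
\]

\paragraph{A4.} $\alpha_n\kappa^2\le c_*$, where $c_*>0$ is a structural
constant chosen in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Under A1--A4, with a structural constant $C$,
\begin{equation}\label{eq:main}
 \dc\big(T_n,\N(a_n,\Xi_n)\big)\le C\,d^{1/4}\kappa^{\bar p}\,n^{1-\bar p/2}.
\end{equation}
In particular, the bound is $Cd^{1/4}\kappa^3n^{-1/2}$ if $p=3$ and
$q\ge\max\{2,3/(1+\gamma)\}$.
\end{theorem}

For a fixed model, A4 holds for all large $n$. For $\gamma\ge1/3$ it can be
omitted, since the right side of \eqref{eq:main} is then bounded below when A4
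fails. Ling \cite{ling} removed the factor $d^{1/4}$ for sums of independent
vectors, and we do not claim that the dependence on $d$ is optimal.

To pass to the usual Gaussian targets, define
$G_{m:k}=\prod_{l=m}^k(I_d-\alpha_l\bar A)$,
$\Gamma_{m:k}=\prod_{l=m}^k(I_d-\alpha_lA_l)$ and
\begin{equation}\label{eq:targets}
 Q_j=\alpha_j\sum_{k=j}^{n-1}G_{j+1:k},\qquad
 \Sigma_n=\frac1n\sum_{j=1}^{n-1}Q_j\Sigma_\eps Q_j^\top,\qquad
 v_\pi=\sum_{l\ge1}\E_\pi[\widetilde A_l\eps_0].
\end{equation}

\begin{theorem}\label{thm:targets}
Assume A1--A3 with $p=3$ and $q=2$. Then
\begin{equation}\label{eq:twotargets}
 \dc(T_n-a_n,\Sigma_n^{1/2}\eta)\lesssim n^{-1/2}+n^{-\gamma},\qquad
 \dc(T_n-a_n,\Sigma_\infty^{1/2}\eta)\lesssim n^{\gamma-1}+n^{-\gamma}.
\end{equation}
For i.i.d.\ observations, $a_n$ may be replaced by $0$. For Markovian
observations and $\gamma>1/2$, it may be replaced by
$n^{-1/2}\sum_{j<n}\alpha_jQ_jv_\pi$.
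\end{theorem}

The i.i.d.\ case with $\gamma\ge1/2$ contains \cite[Theorem~2.1]{bmns}. The
last centering is the multivariate form of the correction in \cite{cqz}, whose
assumptions imply A1 and A2.

\subsection{Exact orders and lower bounds}
Define $L$, $\Lambda$ and $L'$ by
\[
 c_0(\bar AL+L\bar A^\top)=\Sigma_\infty,\qquad
 \bar A\Lambda+\Lambda\bar A^\top=\Sigma_\eps,\qquad
 L'=\frac{c_0}{1-\gamma}\bar A^{-1}
    \E_\pi[\widetilde A_1\Lambda\widetilde A_1^\top]\bar A^{-\top}.
\]
Both $L$ and $\Lambda$ are positive definite. Hence $L'\succeq0$, and $L'=0$
only if $A$ is $\pi$-almost surely constant. For $H\succeq0$ let
$C_*(H)=\frac14\E|\eta^\top B\eta-\tr B|$, where
$B=\Sigma_\infty^{-1/2}H\Sigma_\infty^{-1/2}$. This is positive if $H\ne0$.

\begin{theorem}\label{thm:exact}
Assume A1--A3 with $p=3$.
\begin{enumerate}
\item[(i)] Let the observations be i.i.d.\ and $q>2$. If $\gamma<1/2$, suppose
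also that $L'\ne0$. Then
\[
 \dc(T_n,\Sigma_\infty^{1/2}\eta)\asymp n^{-\min\{\gamma,1-\gamma\}}.
\]
The ratio of the two sides tends to $C_*(L)$ if $\gamma>1/2$ and to $C_*(L')$
if $\gamma<1/2$. In the latter case the same holds with $\Sigma_n$ as the
target covariance.
\item[(ii)] If $v_\pi\ne0$, then
$\dc(T_n,\Sigma_\infty^{1/2}\eta)\asymp\min\{1,n^{1/2-\gamma}+n^{\gamma-1}\}$.
\end{enumerate}
\end{theorem}

For bounded coefficients and $\gamma\ge1/2$, part (i) is due to
\cite[Theorem~2.2]{bmns}. For $\gamma<1/2$ it shows that $\Xi_n$ cannot be
replaced by $\Sigma_n$ in Theorem~\ref{thm:main}. The exponent in that theorem
cannot be improved either.

\begin{proposition}\label{prop:sharp}
Fix $p$ and $q$ as in A2, a schedule as in A3, and $s>\bar p$. There is a
scalar i.i.d.\ model satisfying A2 for which
$\dc(T_n,\N(a_n,\Xi_n))\gtrsim n^{1-s/2}$.
\end{proposition}

\section{A Berry--Esseen bound for martingales}\label{sec:mart}

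Let $\xi_1,\dots,\xi_n$ be independent. Put
$\mathcal F_k=\sigma(\xi_j:j\le k)$, $\mathcal G_k=\sigma(\xi_j:j>k)$ and
$\E_k=\E[\,\cdot\mid\mathcal F_k]$. Let $X_1,\dots,X_n$ be square-integrable
martingale differences in $\mathbb R^d$ for $(\mathcal F_k)$, with partial sums
$S_k$. Write $X_j^{[k]}=\E[X_j\mid\mathcal G_k]$ and
\begin{equation}\label{eq:omega}
 \omega_k^2=\|X_k\|^2+\sum_{j\ge k}\big\|(\E_k-\E_{k-1})X_jX_j^\top\big\|_*
 +\sum_{j>k}\E_k\big\|X_j-X_j^{[k]}\big\|^2 .
\end{equation}
The first sum measures the effect of $\xi_k$ on later covariances. The second
measures the effect of the whole past on later increments. For $2<p\le3$ let
$\psi_k(x)=x^2(x\wedge\sqrt k)^{p-2}$. Note that
\begin{equation}\label{eq:psi}
 \psi_k(x+y)\le8\{\psi_k(x)+\psi_k(y)\},\qquad
 u^2\psi_k(x)\le\psi_k(ux)\le u^p\psi_k(x)\quad(u\ge1).
\end{equation}

\begin{theorem}\label{thm:mart}
Let $2<p\le3$, $0<\lambda<1$, $M\ge1$ and $\ell=\lceil n^{1-\lambda}\rceil$.
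Suppose that
\begin{enumerate}
\item[M1.] $\E\psi_k(\omega_k/M)\le1$ for $1\le k\le n$;
\item[M2.] $\Cov(X_k)\succeq I_d$ for at least $\lambda n$ consecutive indices $k$;
\item[M3.] $\|X_k-X_k^{[k-\ell]}\|_{L^2}\le Mn^{-2}$ for $\ell<k\le n$.
\end{enumerate}
Then $\dc(S_n,\N(0,\Cov S_n))\le Cd^{1/4}M^pn^{1-p/2}$, where $C$ depends only
on $p$ and $\lambda$.
\end{theorem}

The conditional covariances may be random and degenerate. The memory length
$\ell$ may be a power of $n$, yet it affects only the constant. This matters
for LSA, where the memory is of order $n^\gamma$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

The errors $e_k$ are linear in $(e_0,\eps)$, and $\dc$ is invariant under
dilations. We may therefore assume $C_\eps+\|e_0\|=1$, so that
$\lambda_{\min}(\Sigma_\eps)=\kappa^{-2}$. We use the conventions of
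Appendix~\ref{app:lsa}. All constants are structural.

\paragraph{The martingale.}
Lemma~\ref{lem:doob} gives $\sqrt n(T_n-a_n)=\sum_{k<n}X_k$, where the
martingale difference $X_k$ is a function of $(Z_{k-1},Z_k,e_{k-1})$ and
\begin{equation}\label{eq:Nk}
 \|X_k\|\le CN_k,\qquad N_k:=1+\|\eps_k\|+(1+\|A_k\|)\|e_{k-1}\| .
\end{equation}
Put $X_k=0$ for $k\ge n$. As in Appendix~\ref{app:coupling}, generate the
chain on the $i$th block of times $(i-1)r<k\le ir$ from its preceding state and
an independent input $\xi_i$. Let $\bX_i$ and $\bN_i$ be the sums of $X_k$ and
$N_k$ over this block. The $\bX_i$, $i\le n'=\lceil(n-1)/r\rceil$, are
martingale differences for the filtration of the inputs. We check the
conditions of Theorem~\ref{thm:mart} for them, with exponent $\bar p$ and
$\lambda=\min\{1/5,(1-\gamma)/2\}$.

\paragraph{The moment condition.}
Fix $i$ and put $m=ir$. For $j>i$ let $\bX_j(z,x)$ be the value of $\bX_j$ when
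the recursion is restarted from $(Z_m,e_m)=(z,x)$. It is
$\mathcal G_i$-measurable. Lemma~\ref{lem:coupling} and \eqref{eq:steps} give
$\|\bX_j(z,x)\|_{L^2}\le C(1+\|x\|)$ and
\begin{align}
 \sum_{j>i}\|\bX_j(z,x)-\bX_j(z',x')\|_{L^2}
   &\le C\big(1+\|x\|+\|x-x'\|/\alpha_m\big),\label{eq:l1sum}\\
 \sum_{j>i}\|\bX_j(z,x)-\bX_j(z_0,0)\|_{L^2}^2
   &\le C\big(1+\|x\|^2/\alpha_m\big).\label{eq:l2sum}
\end{align}
By the recursion and Lemma~\ref{lem:moments},
\[
 \|e_m-e_{m-r}\|\le C\alpha_m\bN_i,\qquad
 \E_{i-1}\bN_i^2\le C(1+\|e_{m-r}\|)^2\le C\bN_i^2 .
\]
Let $\Theta_j(z,x)=\E[\bX_j(z,x)\bX_j(z,x)^\top]$, so that
$\E_i\bX_j\bX_j^\top=\Theta_j(Z_m,e_m)$. Since
$\|xx^\top-yy^\top\|_*\le\|x-y\|(\|x\|+\|y\|)$, \eqref{eq:l1sum} yields
\[
 \sum_{j>i}\|\Theta_j(Z_m,e_m)-\Theta_j(z_0,e_{m-r})\|_*\le C\bN_i^2 .
\]
The subtracted matrices are $\mathcal F_{i-1}$-measurable, so $\E_i-\E_{i-1}$
annihilates them. With \eqref{eq:Nk} for $j=i$, this bounds the first two terms
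of \eqref{eq:omega} by $C\bN_i^2$.

For the last term put $\Delta_j=\bX_j-\bX_j(z_0,0)$. Then
$\bX_j-\bX_j^{[i]}=\Delta_j-\E[\Delta_j\mid\mathcal G_i]$. By
\eqref{eq:l2sum} and $\E\|e_m\|^2\le C\alpha_m$,
\[
 \sum_{j>i}\E_i\|\bX_j-\bX_j^{[i]}\|^2
 \le2\sum_{j>i}\big(\E_i\|\Delta_j\|^2+\E\|\Delta_j\|^2\big)
 \le C(1+\|e_m\|^2/\alpha_m).
\]
Thus $\omega_i\le C(\omega_i'+\omega_i'')$, where, with sums over the $i$th
block and $J_m$ from Lemma~\ref{lem:moments},
\[
 \omega_i'=1+\sum_k\|\eps_k\|+\frac{\|J_m\|}{\sqrt{\alpha_m}},\qquad
 \omega_i''=\sum_k(1+\|A_k\|)\|e_{k-1}\|+\frac{\|e_m-J_m\|}{\sqrt{\alpha_m}} .
\]
That lemma gives
\begin{equation}\label{eq:split}
 \|\omega_i'\|_{L^p}\le C,\qquad \|\omega_i''\|_{L^q}\le Ci^{-\gamma/2}.
\end{equation}
Now $\psi_i(x)\le\min\{x^{\bar p},x^qi^{(\bar p-q)/2}\}$ and
$\bar p-q\le\gamma q$. Hence $\E\psi_i(\omega_i)\le C$. By \eqref{eq:psi}, M1
holds with a structural $M$.

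\paragraph{The memory condition.}
Take $i=j-\ell$. Each time $k<n$ of the $j$th block satisfies $k-m\ge\ell$ and
$s_k-s_m\ge\ell\alpha_n\ge cn^{(1-\gamma)/2}$, where $s_k=\sum_{l\le k}\alpha_l$.
By Lemma~\ref{lem:coupling},
$\|\bX_j-\bX_j^{[i]}\|_{L^2}\le\|\Delta_j\|_{L^2}\le Cn^{-2}$. This gives M3.

\paragraph{Nondegeneracy.}
By \eqref{eq:covD}, $\|\Sigma_\eps\|\le C$, so $\kappa\ge c$. For small $c_*$,
A4 therefore forces $n$ to exceed any prescribed structural threshold. Let
$n/4<k\le n/2$. Lemma~\ref{lem:weights} gives $\|Q_k^{-1}\|\le C$, and
Lemmas~\ref{lem:moments} and~\ref{lem:doob} give
$\|X_k+Q_kD_k\|_{L^2}\le C\sqrt{\alpha_n}$. By \eqref{eq:covD}, every unit
vector $u$ satisfies
\[
 \|u^\top X_k\|_{L^2}\ge c(\kappa^{-2}-C\alpha_n)^{1/2}-C\sqrt{\alpha_n}
 \ge c'/\kappa
\]
if $c_*$ is small enough. So $\Cov(\bX_i)\succeq(c'/\kappa)^2I_d$ for at least
$n'/5$ consecutive blocks. Theorem~\ref{thm:mart} applies to
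$(\kappa/c')\bX_i$ with $M=C\kappa$ and gives \eqref{eq:main}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:targets}}
Here $\bar p=\min\{3,2+2\gamma\}$, so the right side of \eqref{eq:main} is
$O(n^{-1/2}+n^{-\gamma})$. By \eqref{eq:tv}, changing the mean or covariance of
the Gaussian law costs at most a constant times the size of the change.
Lemma~\ref{lem:expansion} bounds each of the changes in the statement, since
$\sum_j\alpha_j^2<\infty$ for $\gamma>1/2$. Finally,
$n^{-1/2}\le n^{\gamma-1}+n^{-\gamma}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:exact}}
We use the deterministic expansion of \cite[Lemma~C.1]{bmns}: if $-\bar A$ is
Hurwitz, $\Sigma_\eps\succ0$ and A3 holds with $\gamma\ge1/2$, then
\begin{equation}\label{eq:Lexp}
 \Sigma_n=\Sigma_\infty+n^{\gamma-1}L+o(n^{\gamma-1}).
\end{equation}
The density computation and the test function below are also taken from \cite{bmns}.

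\paragraph{Part (i) for $\gamma\ne1/2$.}
Let $\varphi$ be the density of $\eta$ and let $B\succeq0$. As $h\to0$, the
density of $\N(0,I_d+hB+o(h))$ is
$\varphi(x)\{1+\frac h2(x^\top Bx-\tr B)\}+o(h)$ in $L^1$. The set
$\{x^\top Bx\le\tr B\}$ is convex. Hence, for $H\succeq0$,
\begin{equation}\label{eq:gaussfirst}
 \dc\big(\N(0,\Sigma_\infty+hH+o(h)),\N(0,\Sigma_\infty)\big)=hC_*(H)+o(h).
\end{equation}
By Lemma~\ref{lem:expansion} and \eqref{eq:Lexp}, $\Xi_n$ has this form, with
$(h,H)=(n^{\gamma-1},L)$ for $\gamma>1/2$ and $(h,H)=(n^{-\gamma},L')$ for
$\gamma<1/2$. Since $q>2$, the right side of \eqref{eq:main} is $o(h)$, and so
is $\|a_n\|$. For $\gamma<1/2$ we also have $\Sigma_n-\Sigma_\infty=o(h)$.

\paragraph{Part (i) for $\gamma=1/2$.}
Only the lower bound remains. Fix a unit vector $u$ and let
$f(x)=e^{-x^2/(2R^2)}$ with $R\ge1$. Its integral against $\N(a,v)$ is at most
$(1+v/R^2)^{-1/2}$, with equality at $a=0$. Since
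$\Xi_n=\Sigma_\infty+n^{-1/2}(L+L'+o(1))$, for large $n$
\[
 \E f(u^\top\Sigma_\infty^{1/2}\eta)-\E f\big(u^\top(a_n+\Xi_n^{1/2}\eta)\big)
 \ge cR^{-2}n^{-1/2},
\]
with $c>0$ independent of $R$. Apply the identities
\eqref{eq:onestep}--\eqref{eq:taylor} below to the scalar martingale with
increments $u^\top\bX_i$ and the smooth function
$h(x)=f(u^\top a_n+x/\sqrt n)$. No regularization is needed, so take $v_k=0$
and $E_k=0$. In dimension one, each difference of second derivatives in
\eqref{eq:taylor} is at most $2\min\{\|h''\|_\infty,\omega_i\|h'''\|_\infty\}$.
By \eqref{eq:split},
\begin{align*}
 \big|\E f(u^\top T_n)-\E f\big(u^\top(a_n+\Xi_n^{1/2}\eta)\big)\big|
 &\le C\sum_i\E\min\Big\{\frac{\omega_i^2}{R^2n},\frac{\omega_i^3}{R^3n^{3/2}}\Big\}\\
 &\le CR^{-3}n^{-1/2}+Cn^{1-3q/4}.
\end{align*}
The last term is $o(n^{-1/2})$. The superlevel sets of $x\mapsto f(u^\top x)$
are convex, so a large fixed $R$ gives the claim.

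\paragraph{Part (ii).}
Lemma~\ref{lem:expansion} and \eqref{eq:Qaverage} give
$\|a_n\|\asymp n^{1/2-\gamma}$. The upper bound follows from
\eqref{eq:twotargets} and \eqref{eq:tv}. For the lower bound we may replace
$T_n$ by $\N(a_n,\Xi_n)$, since the error $O(n^{-1/2}+n^{-\gamma})$ is of
smaller order. If $\gamma\le3/4$, the halfspace $\{x:a_n^\top x\le0\}$ gives a
discrepancy of at least $c\min\{1,\|a_n\|\}$. If $\gamma>3/4$, then
$\|a_n\|=o(n^{\gamma-1})$, and \eqref{eq:Lexp} and \eqref{eq:gaussfirst} apply.
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}

\paragraph{Gaussian scale mixtures.}
Take $\theta_0=\theta^\star=0$, $\bar A=1$ and $\eps_k=\sigma_k\eta_k$, where
the $\eta_k$ are i.i.d.\ standard normal and independent of
$\mathcal A=\sigma(A_k,\sigma_k:k\ge1)$. Given $\mathcal A$, the law of $T_n$ is
$\N(0,v)$ with a random $v$, and $\E v=\Xi_n\le C$. Use the test function
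$e^{-x^2/2}$ and the strictly convex function $g(v)=(1+v)^{-1/2}$ to get
\[
 \dc(T_n,\N(0,\Xi_n))\ge\E\big[g(v)-g(\Xi_n)-g'(\Xi_n)(v-\Xi_n)\big]
 \ge c\,\Pp(v\ge\Xi_n+1).
\]
It suffices to show that $\Pp(v\ge K)\gtrsim n^{1-s/2}$ for each fixed $K$.
Below, $n$ is large and $n/4<k\le n/2$, so $Q_k\ge1/2$ by Lemma~\ref{lem:weights}.

\paragraph{The case $\bar p=p$.}
Let $A_k=1$ and $\Pp(\sigma_k>x)=x^{-s}$ for $x\ge1$. Then
$v=n^{-1}\sum_jQ_j^2\sigma_j^2\ge K$ as soon as one $\sigma_k$ exceeds
$2\sqrt{Kn}$. This event has probability of order $n^{1-s/2}$.

\paragraph{The case $\bar p=q(1+\gamma)$.}
Let $\sigma_k=1$, and let $A_k-1$ be symmetric with
$\Pp(|A_k-1|>x)=x^{-s/(1+\gamma)}$ for $x\ge1$. Since $T_n$ is affine in $A_k$,
\[
 T_n=T_n^{(k)}-n^{-1/2}(A_k-1)U_ke_{k-1},\qquad
 U_k=\alpha_k\sum_{j=k}^{n-1}\Gamma_{k+1:j},
\]
where $T_n^{(k)}$ is the average of $T_n$ over $A_k$. Write
$|Y|_{\mathcal A}=\E[Y^2\mid\mathcal A]^{1/2}$, so that
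$v=|T_n|_{\mathcal A}^2$.

We have $\E U_k=Q_k$, and $\E U_k^2\le C$ by Lemma~\ref{lem:moments}. The
Paley--Zygmund inequality gives $\Pp(U_k\ge1/4)\ge2c_1>0$. Next,
$|J_{k-1}|_{\mathcal A}^2$ is deterministic and equivalent to $\alpha_k/2$ by
\eqref{eq:covJ}, while $\E|e_{k-1}-J_{k-1}|_{\mathcal A}^2\le C\alpha_k^2$.
Finally, $\E|T_n^{(k)}|_{\mathcal A}^2\le\Xi_n$. By Markov's inequality, for a
large constant $K'$ the event
\[
 \Omega_k=\big\{U_k\ge1/4,\ |e_{k-1}|_{\mathcal A}\ge\sqrt{\alpha_n}/2,\
 |T_n^{(k)}|_{\mathcal A}\le K'\big\}
\]
has probability at least $c_1$. It is independent of the event
$\Omega_k'=\{|A_k-1|\ge8(\sqrt K+K')\sqrt{n/\alpha_n}\}$, whose probability is
$\pi_n\asymp n^{-s/2}$. On $\Omega_k\cap\Omega_k'$ we have $v\ge K$. The
$\Omega_k'$ are independent, so Bonferroni's inequality gives
$\Pp(v\ge K)\ge cn\pi_n-(n\pi_n)^2\gtrsim n^{1-s/2}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:mart}}

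In this subsection constants depend only on $p$ and $\lambda$. Put
$\mathcal E=M^pn^{1-p/2}\ge M/\sqrt n$. We assume that $\mathcal E\le1$ and
that $n$ is large, as otherwise the assertion is trivial. Since
$x^2\le1+\psi_k(x)$, M1 and M2 imply
\begin{equation}\label{eq:second}
 \E\omega_k^2\le2M^2,\qquad d\le2M^2 .
\end{equation}
Conditioning on $\mathcal F_k$ commutes with conditioning on $\mathcal G_m$.
Hence $X_j^{[m]}$ is again a martingale difference at time $j$.

\paragraph{Reduction to finite memory.}
Let $\bar X_k=X_k^{[k-\ell]}$, with sum $\bar S_n$. By M3, replacing $X$ by
$\bar X$ changes each of the at most $2n$ terms in \eqref{eq:omega} by at most
$CM^2n^{-2}$ in $L^1$. The map $u\mapsto\psi_k(\sqrt u)$ is
$2\sqrt n$-Lipschitz. It follows that $(2\bar X_k)$ satisfies M1 with $4M$ in
place of $M$, and it also satisfies M2. By orthogonality,
\[
 \|\Cov S_n-\Cov\bar S_n\|_*=\E\|S_n-\bar S_n\|^2\le M^2n^{-3}.
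\]
In particular,
$|\Pp(S_n\in D)-\Pp(\bar S_n\in D)|\le n^{-3}+\Pp(\bar S_n\in\partial_MD)$.
By Lemma~\ref{lem:gauss}, the assertion for $\bar S_n$ implies the one for
$S_n$. From now on, $X_k$ depends only on the $\xi_j$ with $k-\ell<j\le k$.

Let the indices in M2 be $a<k\le a+t_*$. For $1\le t\le t_*$ put
\[
 \rho_t=\dc\big(S_{a+t},\N(0,\Cov S_{a+t})\big).
\]
We derive a recursive bound for $\rho_t$. Fix $t$ with
$n^{1-\lambda/2}\le t\le t_*$ and set
\[
 \rho_t^*=\max_{t/4\le s\le t/3}\rho_s,\qquad m=a+\lfloor t/3\rfloor,\qquad
 \mathcal G=\mathcal G_{m+\ell}.
\]
Conditioning on $\mathcal G$ means fixing the values of $\xi_j$, $j>m+\ell$.
Let $W\sim\N(0,\Cov S_m)$ be independent of all the $\xi_j$.

\paragraph{Cutting at a random time.}
We claim that for $m+\ell\le k\le n$, almost surely,
\begin{equation}\label{eq:cut}
 \dc\big(\law(S_k\mid\mathcal G),\law(W+S_k-S_m\mid\mathcal G)\big)
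 \le C\big(\rho_t^*+d^{1/4}Mt^{-1/2}\big).
\end{equation}
Consider the candidate times $m_i=m-2\ell i$ for
$0\le i\le i_*=\lceil\log_2n\rceil$. For large $n$ they lie in
$[a+t/4,a+t/3]$, and $m+2\ell\le a+t/2$. Write
\[
 S_k=S_{m_i}+R_i+L_i,\qquad
 R_i=\sum_{m_i<j<m_i+\ell}\big(X_j-X_j^{[m_i]}\big),\qquad
 L_i=\sum_{m_i<j\le k}X_j^{[m_i]}.
\]
The vector $R_i$ depends only on the $\xi_j$ with $|j-m_i|<\ell$. Thus
$R_0,\dots,R_{i_*}$ and $\mathcal G$ are independent. By orthogonality,
$\E\|R_i\|^2\le\E\omega_{m_i}^2\le2M^2$. The event
$\Omega_i=\{\|R_j\|>2M\text{ for all }1\le j<i\}$ therefore has probability at
most $2^{1-i}$.

Let $D$ be convex. If exactly one of $S_k$ and $S_m+L_0$ lies in $D$, then
$S_k\in\partial_{\|R_0\|}D$. Splitting according to the first $i\ge1$ with
$\|R_i\|\le2M$ gives
\[
 \Pp(S_k\in\partial_{\|R_0\|}D\mid\mathcal G)
 \le\frac1n+\sum_{i=1}^{i_*}
 \Pp\big(\Omega_i,\ S_{m_i}+L_i\in\partial_{\|R_0\|+2M}D\ \big|\ \mathcal G\big).
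\]
In the $i$th term, $\Omega_i$, $L_i$ and $R_0$ are
$\mathcal G_{m_i}$-measurable. The vector $S_{m_i}$ is independent of
$\mathcal G_{m_i}$ and has covariance at least $(t/4)I_d$. Conditioning on
$\mathcal G_{m_i}$ and using \eqref{eq:strip}, we bound this term by
\[
 \E\big[\one_{\Omega_i}\{2\rho_t^*+Cd^{1/4}(\|R_0\|+2M)t^{-1/2}\}\big]
 \le C2^{-i}\big(\rho_t^*+d^{1/4}Mt^{-1/2}\big).
\]
So $S_k$ may be replaced by $S_m+L_0$ at the cost allowed in \eqref{eq:cut}.
Conditionally on $\mathcal G_m$, replacing $S_m$ by $W$ costs at most
$\rho_t^*$. By \eqref{eq:tv}, replacing $W+L_0$ by $W+L_0+R_0=W+S_k-S_m$ costs
at most $Ct^{-1/2}\E\|R_0\|$. This proves \eqref{eq:cut}.

\paragraph{The remaining conditional covariance.}
Let $N=a+t$. For $0\le k\le N$ put
\[
 V_k=\sum_{k<j\le N}\E_kX_jX_j^\top,\qquad v_k=\frac{1+\min\{N-k,t\}}8 .
\]
Then $X_kX_k^\top+V_k-V_{k-1}=\sum_{j=k}^N(\E_k-\E_{k-1})X_jX_j^\top$. Hence
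\begin{equation}\label{eq:Vmart}
 \E_{k-1}[X_kX_k^\top+V_k-V_{k-1}]=0,\qquad \|V_k-V_{k-1}\|_*\le\omega_k^2 .
\end{equation}
The matrix $V_k$ may be degenerate, so we add the positive part
$E_k=(2v_kI_d-V_k)_+$ and obtain $\widetilde V_k=V_k+E_k\succeq2v_kI_d$. Here
$E_0=0$ and $\widetilde V_N=I_d/4$.

To bound $E_k$ for $k\ge1$, write $X_j=y_j+z_j$ with $y_j=X_j^{[k]}$. We have
$X_jX_j^\top\succeq\frac12y_jy_j^\top-z_jz_j^\top$ and
$\E_ky_jy_j^\top=\Cov X_j-\E z_jz_j^\top$. By M2,
\[
 V_k\succeq4v_kI_d-B_k,\qquad
 B_k=\tfrac12I_d+\sum_{k<j\le N}\big(\tfrac12\E z_jz_j^\top+\E_kz_jz_j^\top\big),
\]
and $\tr B_k\le\omega_k^2+2M^2$ by \eqref{eq:second}. Monotonicity of
eigenvalues gives $\tr E_k\le\tr B_k\,\one\{\tr B_k>2v_k\}$. Let $\omega_0=0$
and $w_k^2=\omega_k^2+\omega_{k-1}^2+2M^2$. Since $v_{k-1}\ge v_k$,
\begin{equation}\label{eq:Ek}
 \tr E_k+\tr E_{k-1}\le2w_k^2\,\one\{w_k^2>v_k\}.
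\end{equation}

\paragraph{One Lindeberg step.}
Let $\delta\ge M$, and let $f=f_D$ be the function of width $\delta$ from
Lemma~\ref{lem:smooth}. Put $U_k=\Phi_{\widetilde V_k}f(S_k)$, so that $U_0$
is the integral of $f$ against $\N(0,\Cov S_N)$. Fix $1\le k\le N$ and write
\[
 g=\Phi_{v_kI_d}f,\qquad V=\widetilde V_{k-1}-v_kI_d,\qquad
 \Delta=\widetilde V_k-\widetilde V_{k-1}.
\]
Both $V$ and $V+\Delta$ are at least $v_kI_d$. On smooth functions $h$ with
bounded derivatives define the random linear functional
\[
 \mathcal R_kh=\Phi_{V+\Delta}h(X_k)-\Phi_Vh(0)-X_k^\top\nabla\Phi_Vh(0)
 -\tfrac12\big\langle\nabla^2\Phi_Vh(0),X_kX_k^\top+V_k-V_{k-1}\big\rangle .
\]
Since $V$ and $S_{k-1}$ are $\mathcal F_{k-1}$-measurable, \eqref{eq:Vmart} gives
\begin{equation}\label{eq:onestep}
 \E(U_k-U_{k-1})=\E\,\mathcal R_k[g(S_{k-1}+\cdot)].
\end{equation}
Write $H(x,V)=\nabla^2\Phi_Vh(x)$. Taylor's formula and \eqref{eq:heat} yield
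\begin{equation}\label{eq:taylor}
\begin{aligned}
 \mathcal R_kh={}&\int_0^1(1-u)\langle H(uX_k,V)-H(0,V),X_kX_k^\top\rangle\,du\\
 &+\frac12\int_0^1\langle H(X_k,V+u\Delta)-H(0,V),\Delta\rangle\,du
 +\frac12\langle H(0,V),E_k-E_{k-1}\rangle .
\end{aligned}
\end{equation}
We have $\|X_k\|\le w_k$ and $\|\Delta\|_*\le3w_k^2$. By \eqref{eq:tv}, each
difference of Hessians has norm at most
$C\|\nabla^2h\|_\infty\min\{1,w_k/\sqrt{v_k}\}$. Together with \eqref{eq:Ek},
this gives
\begin{equation}\label{eq:Rbound}
 |\mathcal R_kh|\le C\|\nabla^2h\|_\infty\,w_k^2\min\{1,w_k/\sqrt{v_k}\}
 \le C\|\nabla^2h\|_\infty(v_k\wedge k)^{1-p/2}\psi_k(w_k).
\end{equation}
Moreover, $\E\psi_k(w_k)\le CM^p$ by M1 and \eqref{eq:psi}.

\paragraph{Averaging over the distant past.}
If $k\le a+t/2$, then $v_k\ge t/16$. We apply \eqref{eq:Rbound} directly, with
$\|\nabla^2g\|_\infty\le C/t$.

Now let $k>a+t/2$, so that $v_k\le k$. The functional $\mathcal R_k$ is
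determined by $X_k$, $V_k$ and $V_{k-1}$. These depend only on
$\xi_{k-\ell+1},\dots,\xi_k$ and are therefore $\mathcal G$-measurable. By
linearity, the right side of \eqref{eq:onestep} equals $\E\,\mathcal R_kh_k$, where
\[
 h_k=\Phi_{v_kI_d}F,\qquad F(y)=\E[f(S_{k-1}+y)\mid\mathcal G].
\]
Put $\chi=\rho_t^*+d^{1/4}\delta t^{-1/2}$. We bound $\nabla^2h_k$ in two ways.
First, $f$ has convex superlevel sets, so by \eqref{eq:cut} the function $F$ is
uniformly within $C\chi$ of
$y\mapsto\E[f(W+S_{k-1}-S_m+y)\mid\mathcal G]$. Applying \eqref{eq:hess} to
this function and to the difference gives
$\|\nabla^2h_k\|_\infty\le C/t+C\chi/v_k$. Second,
Lemma~\ref{lem:smooth}, \eqref{eq:cut} and \eqref{eq:strip} give
\[
 \|\nabla^2h_k\|_\infty
 \le8\delta^{-2}\sup_y\Pp(S_{k-1}+y\in\partial_\delta D\mid\mathcal G)
 \le C\chi/\delta^2 .
\]
Consequently $\|\nabla^2h_k\|_\infty\le C/t+C\chi/(v_k+\delta^2)$. The second
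bound, applied to $S_N$, and \eqref{eq:heat} also give
$|\E U_N-\E f(S_N)|\le Cd\chi/\delta^2\le CM^p\delta^{2-p}\chi$. Summing over
$k$, we obtain
\begin{align*}
 |\E f(S_N)-U_0|
 &\le CM^p\Big\{\delta^{2-p}\chi+\chi\sum_{i\ge1}\frac{i^{1-p/2}}{i+\delta^2}
     +\frac1t\sum_{k=1}^N(v_k\wedge k)^{1-p/2}\Big\}\\
 &\le CM^p\big\{\delta^{2-p}\chi+nt^{-p/2}\big\}.
\end{align*}
By Lemma~\ref{lem:smooth}, with $C_1\ge1$ independent of $\delta$,
\begin{equation}\label{eq:recursion}
 \rho_t\le C_1M^p\delta^{2-p}\big(\rho_t^*+d^{1/4}\delta t^{-1/2}\big)
 +C_1M^pnt^{-p/2}+C_1d^{1/4}\delta t^{-1/2}.
\end{equation}

\paragraph{Closing the induction.}
Let $K=2/\lambda$ and choose $\delta=(2C_14^KM^p)^{1/(p-2)}\ge M$. Then
$\delta/\sqrt n=C\mathcal E^{1/(p-2)}\le C\mathcal E$, and
\eqref{eq:recursion} becomes
\[
 \rho_t\le\tfrac12\,4^{-K}\rho_t^*+Cd^{1/4}\mathcal E(n/t)^K .
\]
For $t<n^{1-\lambda/2}$ we have $\rho_t\le1\le\mathcal E(n/t)^K$. Thus
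$B=\max_{t\le t_*}(t/n)^K\rho_t$ satisfies $B\le B/2+Cd^{1/4}\mathcal E$, and
\begin{equation}\label{eq:inside}
 \rho_t\le Cd^{1/4}\mathcal E(n/t)^K,\qquad1\le t\le t_* .
\end{equation}
In particular, the theorem holds when M2 is satisfied by all $n$ indices.

\paragraph{Degenerate increments.}
In general take $t=t_*\ge\lambda n$ and $k=n$ in \eqref{eq:cut}. By
\eqref{eq:inside}, $\dc(S_n,W+S_n-S_m)\le Cd^{1/4}\mathcal E$. Write
$W=\sum_{k=1}^n\zeta_k$ with i.i.d.\ centered Gaussian $\zeta_k$, and let
$X_k'=\zeta_k+\one\{k>m\}X_k$. These are martingale differences with memory
$\ell$ for the inputs $(\xi_k,\zeta_k)$. Their sum $W+S_n-S_m$ has covariance
$\Cov S_n$, and $\Cov X_k'\succeq(\lambda/4)I_d$ for every $k$. The quantity
\eqref{eq:omega} for $(X_k')$ is at most $C(\omega_k^2+\|\zeta_k\|^2+M^2)$,
and $\|\zeta_k\|_{L^3}\le C\|\zeta_k\|_{L^2}\le CM$. After rescaling by
$2/\sqrt\lambda$, the case already proved applies to $(X_k')$ and completes the
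proof.\hfill$\square$

\section*{Declaration of AI use}
The results and the text of this paper were produced by an AI language model.

\appendix

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{lem:gauss}
Let $V,V'\succeq vI_d$ with $v>0$. With an absolute constant $C$, for every
$x\in\mathbb R^d$, bounded measurable $h$, convex $D$, $u>0$ and random vector $U$,
\begin{align}
 \|\nabla^2\Phi_Vh\|_\infty&\le C\|h\|_\infty/v,\label{eq:hess}\\
 d_{\rm TV}\big(\N(x,V'),\N(0,V)\big)
   &\le C\big(\|x\|/\sqrt v+\|V'-V\|_*/v\big),\label{eq:tv}\\
 \Pp(x+U\in\partial_uD)&\le2\dc(U,\N(0,V))+Cd^{1/4}u/\sqrt v.\label{eq:strip}
\end{align}
\end{lemma}
\begin{proof}
Differentiating the Gaussian density along a unit vector gives
$\|\nabla\Phi_Vh\|_\infty\le\|h\|_\infty/\sqrt v$ and \eqref{eq:hess}. These
bounds imply \eqref{eq:tv} through the heat equation
\begin{equation}\label{eq:heat}
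 \frac d{du}\Phi_{V+u\Delta}h
 =\tfrac12\langle\nabla^2\Phi_{V+u\Delta}h,\Delta\rangle .
\end{equation}
The inequality $\Pp(\eta\in\partial_uD)\le Cd^{1/4}u$ is due to Ball
\cite{ball}; see \cite[Proposition~1.1 and Theorem~1.2]{raic}. Scaling and
convolution extend it to $\N(x,V)$. Since $\partial_uD$ is a difference of two
nested convex sets, \eqref{eq:strip} follows.
\end{proof}

\begin{lemma}[Bentkus \cite{bentkus}]\label{lem:smooth}
For $\delta>0$ and nonempty convex $D$ there is a nonincreasing function $f_D$
of $\dist(\cdot,D)$ that equals one on $D$, vanishes at distance at least
$\delta$ from $D$, and has an $8\delta^{-2}$-Lipschitz gradient. In particular,
$\|\nabla^2f_D\|\le8\delta^{-2}\one_{\partial_\delta D}$ almost everywhere, and
for $V\succeq vI_d$,
\[
 \dc(U,\N(0,V))\le\sup_D|\E f_D(U)-\E f_D(V^{1/2}\eta)|+Cd^{1/4}\delta/\sqrt v .
\]
\end{lemma}
For the last inequality, take $D'=\{x:\dist(x,D^c)>\delta\}$ and
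$f_\varnothing=0$. Then $f_{D'}\le\one_D\le f_D$ and
$f_D-f_{D'}\le\one_{\partial_\delta D}$.

\section{Technical estimates for the LSA recursion}\label{app:lsa}

Assume A1--A3 and $C_\eps+\|e_0\|=1$. The constants $C$, $\mu>0$ and
$\varrho<1$ are structural and may change from line to line. We take $Z_0=z_0$
deterministic. This loses nothing: adjoining a state $z_0$ with
$\mathsf P(z_0,\cdot)=\law(Z_1)$ preserves A1 and A2. Put
$\mathcal H_k=\sigma(Z_1,\dots,Z_k)$, $s_k=\sum_{j=1}^k\alpha_j$ and
$\alpha_0=\alpha_1$.

We have $0\le\alpha_{k-1}-\alpha_k\le C\alpha_k/k=o(\alpha_k^2)$. Hence
$|\log(\alpha_j/\alpha_k)|\le C_{\mu'}+\mu'|s_k-s_j|$ for every $\mu'>0$. For
every real $u$ and $\mu>0$ it follows that
\begin{equation}\label{eq:steps}
 \sum_{j\ge1}\alpha_j^{1+u}e^{-\mu|s_k-s_j|}\le C_{u,\mu}\,\alpha_k^u .
\end{equation}
Indeed, the preceding bound reduces this to $u=0$, where the left side is a
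Riemann sum with mesh at most $\alpha_1$. The Lyapunov equation
$2x^\top Q\bar Ax=\|x\|^2$ gives $\|\bar A^{-1}\|\le2\|Q\|$ and
$\|Q^{-1}\|\le2C_A$.

\subsection{The Poisson equation and moment bounds}
By A1, $\sup_zd_{\rm TV}(\mathsf P^l(z,\cdot),\pi)\le C\varrho^l$. The
functions $\mathsf P\widetilde A$ and $\mathsf P\eps$ are bounded and
$\pi$-centered. So $\check A=\sum_{l\ge1}\mathsf P^l\widetilde A$ and
$\check\eps=\sum_{l\ge1}\mathsf P^l\eps$ are bounded by $C$, and
\[
 D_k=\eps_k+\check\eps(Z_k)-\check\eps(Z_{k-1}),\qquad
 Y_k=D_k+\{\widetilde A_k+\check A(Z_k)-\check A(Z_{k-1})\}e_{k-1}
\]
are martingale differences for $(\mathcal H_k)$. The partial sums of $D_k$ and
$\eps_k$ differ by a bounded quantity, and $\E[D_kD_k^\top\mid Z_{k-1}]$ is
bounded. Therefore
\begin{equation}\label{eq:covD}
 \Sigma_\eps=\E_\pi D_1D_1^\top,\qquad \|\Cov D_k-\Sigma_\eps\|\le C\varrho^k .
\end{equation}

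An \emph{affine statistic of size $K$ at time $k$} is an expression
$f(Z_{k-1},Z_k)+B(Z_{k-1},Z_k)e_{k-1}$ with deterministic functions satisfying
\[
 \|f(z,y)\|\le K(1+\|\eps(y)\|),\qquad \|B(z,y)\|\le K(1+\|A(y)\|).
\]
Its norm is at most $KN_k$, with $N_k$ from \eqref{eq:Nk}. Put
$u_k=\check A(Z_k)e_k+\check\eps(Z_k)$ and $\widetilde e_k=e_k-\alpha_ku_k$.
Substitution in $e_k=e_{k-1}-\alpha_k(A_ke_{k-1}+\eps_k)$ gives
\begin{equation}\label{eq:tilde}
\begin{aligned}
 \widetilde e_k&=(I_d-\alpha_k\bar A)\widetilde e_{k-1}-\alpha_kY_k+\alpha_k^2h_k,\\
 h_k&=\check A(Z_k)(A_ke_{k-1}+\eps_k)
 +\alpha_k^{-2}\{(\alpha_{k-1}-\alpha_k)I_d-\alpha_k\alpha_{k-1}\bar A\}u_{k-1}.
\end{aligned}
\end{equation}
Each of $Y_k$, $u_k$ and $h_k$ is an affine statistic of size $C$ at time $k$.
For i.i.d.\ observations, $\check A$, $\check\eps$, $u_k$ and $h_k$ vanish.

\begin{lemma}\label{lem:moments}
For $0\le m\le k$ we have $\|G_{m+1:k}\|\le Ce^{-\mu(s_k-s_m)}$. If the
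recursion is restarted from any $(Z_m,e_m)=(z,x)$, then
\[
 \|\Gamma_{m+1:k}x\|_{L^q}\le Ce^{-\mu(s_k-s_m)}\|x\|,\qquad
 \|e_k\|_{L^q}\le C(1+\|x\|).
\]
For the original trajectory, with $J_k=-\sum_{j=1}^k\alpha_jG_{j+1:k}D_j$,
\[
 \|J_k\|_{L^p}+\|e_k\|_{L^q}\le C\sqrt{\alpha_k},\qquad
 \|e_k-J_k\|_{L^q}\le C\alpha_k .
\]
\end{lemma}
\begin{proof}
\emph{The products.}
Apply \eqref{eq:tilde} with $\eps\equiv0$, so that $e_k=\Gamma_{m+1:k}x$. Beyond
a structural time, $\|e_k\|$ and $\|\widetilde e_k\|$ agree up to a factor two.
The increment $\widetilde e_k-\widetilde e_{k-1}$ then has conditional mean
$-\alpha_k\bar A\widetilde e_{k-1}+O(\alpha_k^2\|\widetilde e_{k-1}\|)$ and
conditional $L^q$ norm $O(\alpha_k\|\widetilde e_{k-1}\|)$. For
$\|x\|_Q^2=x^\top Qx$, Taylor's formula gives
\[
 \|x+y\|_Q^q\le\|x\|_Q^q+q\|x\|_Q^{q-2}x^\top Qy
 +C(\|x\|_Q^{q-2}\|y\|_Q^2+\|y\|_Q^q).
\]
Hence
\[
 \E[\|\widetilde e_k\|_Q^q\mid\mathcal H_{k-1}]
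 \le(1-\alpha_k/\|Q\|+C\alpha_k^2)\|\widetilde e_{k-1}\|_Q^q .
\]
Each of the boundedly many earlier steps multiplies $\|e_k\|_{L^q}$ by at most
$1+\alpha_1C_A$. This proves the bound for $\Gamma$. The bound for $G$ is the
case $A\equiv\bar A$.

\smallskip\noindent\emph{The iterates.}
Write $e_k=\Gamma_{m+1:k}x-\sum_{j=m+1}^k\alpha_j\Gamma_{j+1:k}\eps_j$ and
condition the $j$th term on $\mathcal H_j$. Minkowski's inequality and
\eqref{eq:steps} give $\|e_k\|_{L^q}\le C(1+\|x\|)$. For the original
trajectory, iterating \eqref{eq:tilde} gives
\[
 e_k=J_k-\sum_{j\le k}\alpha_jG_{j+1:k}(Y_j-D_j)
 +\Big\{G_{1:k}\widetilde e_0+\alpha_ku_k+\sum_{j\le k}\alpha_j^2G_{j+1:k}h_j\Big\}.
\]
The term in braces has $L^q$ norm at most $C\alpha_k$. Burkholder's inequality,
whose constant in a Hilbert space does not depend on the dimension, gives
$\|J_k\|_{L^p}^2\le C\alpha_k$. It also bounds the squared $L^q$ norm of the
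middle sum by $C\sum_j\alpha_j^2e^{-\mu(s_k-s_j)}\|e_{j-1}\|_{L^q}^2$. This is
at most $C\alpha_k$, so $\|e_k\|_{L^q}\le C\sqrt{\alpha_k}$. Inserting the
latter estimate improves the same bound to $C\alpha_k^2$.
\end{proof}

\subsection{The averaging weights}
The following decomposition is taken from the proof of
\cite[Lemma~C.1]{bmns}. We verify it for all $0<\gamma<1$.

\begin{lemma}\label{lem:weights}
For $1\le j<n$, we have
$\|Q_j-\bar A^{-1}\|\le C\{e^{-\mu(s_n-s_j)}+(j\alpha_j)^{-1}\}$. In
particular, $\|Q_j\|\le C$ and
\begin{equation}\label{eq:Qaverage}
 \sum_{j<n}\|Q_j-\bar A^{-1}\|\le Cn^\gamma,\qquad
 \sum_{j<n}\alpha_j\|Q_j-\bar A^{-1}\|\le C\log n .
\end{equation}
\end{lemma}
\begin{proof}
By telescoping,
$Q_j=\bar A^{-1}(I_d-G_{j+1:n})+\sum_{k=j}^{n-1}(\alpha_j-\alpha_{k+1})G_{j+1:k}$.
We have $\alpha_j-\alpha_{k+1}\le\alpha_j(k+1-j)/j$. Two applications of
\eqref{eq:steps} give
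\[
 \sum_{k\ge j}(k+1-j)e^{-\mu(s_k-s_j)}
 =\sum_{i\ge j}e^{-\mu(s_i-s_j)}\sum_{k\ge i}e^{-\mu(s_k-s_i)}\le C\alpha_j^{-2}.
\]
This proves the first bound. Summing it gives \eqref{eq:Qaverage}.
\end{proof}

\subsection{Coupling restarted trajectories}\label{app:coupling}
We use the standard splitting
$\mathsf P^r(z,\cdot)=\beta\nu+(1-\beta)\mathsf R(z,\cdot)$; see
\cite[Chapter~5]{mt}. To generate a block of $r$ steps from $z$, toss a coin
with success probability $\beta$. Draw the last state from $\nu$ after a
success and from $\mathsf R(z,\cdot)$ after a failure. Then draw the
intermediate states from their conditional law given both endpoints. On a
standard Borel space, the block is a measurable function of $z$ and of one
random input that includes the coin. After a success its last state does not
depend on $z$.

Given $m\ge0$, generate consecutive blocks after time $m$ from i.i.d.\ inputs.
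For a statistic $\phi_j$ at time $j>m$, let $\phi_j(z,x)$ be its value when
$(Z_m,e_m)=(z,x)$. All starting points use the same inputs.

\begin{lemma}\label{lem:coupling}
If $\phi_j$ is an affine statistic of size one, then
$\|\phi_j(z,x)\|_{L^2}\le C(1+\|x\|)$ and
\[
 \|\phi_j(z,x)-\phi_j(z',x')\|_{L^2}
 \le Ce^{-\mu(s_j-s_m)}\{\|x-x'\|+\alpha_m(1+\|x\|)\}+C\varrho^{j-m}(1+\|x\|).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:moments} gives the first bound. It also gives the second when
$z=z'$, since the difference is then $B(Z_{j-1},Z_j)\Gamma_{m+1:j-1}(x-x')$. It
remains to treat $x=x'$. Let $\tau$ be the end of the first successful block.
The two chains agree from time $\tau$ on. Primes refer to the trajectory
started from $(z',x)$.

\smallskip\noindent\emph{Before the meeting time.}
Consider a block starting at time $i$, and condition on the earlier inputs. In
this block each $N_j$ has conditional $L^2$ norm at most $C(1+\|e_i\|)$, and
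$\|e_j-e_{j-1}\|\le\alpha_jN_j$. By Minkowski's inequality,
$y_l=\|\one\{\tau>m+lr\}(1+\|e_{m+lr}\|)\|_{L^2}$ satisfies
\[
 y_{l+1}\le(\sqrt{1-\beta}+C\alpha_{lr})\,y_l .
\]
Since $\alpha_{lr}\to0$, we obtain
\begin{equation}\label{eq:before}
 \|\one\{\tau\ge j\}(N_j+N_j')\|_{L^2}\le C\varrho^{j-m}(1+\|x\|).
\end{equation}
This bounds the difference on $\{\tau\ge j\}$.

\smallskip\noindent\emph{After the meeting time.}
On $\{\tau<j\}$ the difference equals
$B(Z_{j-1},Z_j)\Gamma_{\tau+1:j-1}(e_\tau-e_\tau')$. Condition on the inputs up
to $\tau$ and apply Lemma~\ref{lem:moments}. The $L^2$ norm on this event is at
most
\[
 Ce^{-\mu(s_j-s_m)}\,\alpha_m\sum_{i>m}
 \big\|e^{\mu\alpha_1(\tau-m)}\one\{\tau\ge i\}(N_i+N_i')\big\|_{L^2}.
\]
Given the inputs through the block containing $i$, the number of further blocks
until $\tau$ is zero or geometric with parameter $\beta$. For small $\mu$,
\eqref{eq:before} thus bounds the $i$th term by
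$C(e^{\mu\alpha_1}\varrho)^{i-m}(1+\|x\|)$, and the series converges.
\end{proof}

\subsection{The exact martingale representation}
\begin{lemma}\label{lem:doob}
We have $\sqrt n(T_n-a_n)=\sum_{k=1}^{n-1}X_k$, where the $X_k$ are martingale
differences for $(\mathcal H_k)$ and $X_k+Q_kY_k$ is an affine statistic of size
$C\alpha_k$. In particular, $X_k$ is an affine statistic of size $C$.
\end{lemma}
\begin{proof}
Iterating \eqref{eq:tilde} and summing gives
\begin{equation}\label{eq:sum}
 \sqrt n\,T_n=\alpha_0u_0+\sum_{k=0}^{n-1}G_{1:k}\widetilde e_0
 -\sum_{j=1}^{n-1}Q_jY_j+\sum_{j=1}^{n-1}\phi_j,\qquad
 \phi_j=\alpha_j(Q_jh_j+u_j).
\end{equation}
The first two terms are deterministic, and $\phi_j$ has size $C\alpha_j$. Let
$X_k$ be the increments of the martingale $\E[\sqrt nT_n\mid\mathcal H_k]$. For
a fixed $k$, the function
\[
 \Psi(z,x)=\E\Big[\sum_{k<j<n}\phi_j\ \Big|\ Z_k=z,\ e_k=x\Big]=U(z)x+w(z)
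\]
is affine in $x$. Lemma~\ref{lem:coupling} and \eqref{eq:steps} give
$\|\Psi(z,x)-\Psi(z',x')\|\le C\|x-x'\|+C\alpha_k(1+\|x\|)$. Hence
$\|U(z)\|\le C$ and $\|U(z)-U(z')\|+\|w(z)-w(z')\|\le C\alpha_k$. It follows that
\begin{align*}
 \phi_k+\Psi(Z_k,e_k)-\Psi(Z_{k-1},e_{k-1})
 ={}&\phi_k-\alpha_kU(Z_k)(A_ke_{k-1}+\eps_k)\\
 &+\{U(Z_k)-U(Z_{k-1})\}e_{k-1}+w(Z_k)-w(Z_{k-1})
\end{align*}
is an affine statistic of size $C\alpha_k$. Subtracting its conditional mean
given $\mathcal H_{k-1}$ yields $X_k+Q_kY_k$. By A2, this increases the size by
at most a constant factor.
\end{proof}

\section{Expansions of the mean and covariance}\label{app:exp}

In this appendix the model is fixed, and constants may depend on it.

\begin{lemma}\label{lem:expansion}
Under A1--A3, $\|\Sigma_n-\Sigma_\infty\|\lesssim n^{\gamma-1}$,
$\|\Xi_n-\Sigma_n\|\lesssim n^{-\gamma}$ and
\[
 \sqrt n\,a_n=\sum_{j<n}\alpha_jQ_jv_\pi+O\Big(1+\sum_{j<n}\alpha_j^2\Big).
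\]
For i.i.d.\ observations, $\|a_n\|\lesssim n^{-1/2}$ and
$n^\gamma(\Xi_n-\Sigma_n)\to L'$.
\end{lemma}
\begin{proof}
\emph{The general case.}
The first bound follows from \eqref{eq:Qaverage}. Let $g$ be a bounded real
function. Since $\E D_j=0$, ergodicity gives
$\|\E[g(Z_k)D_j]\|\le C\varrho^{k-j}\|g\|_\infty$ for $j\le k$. Replacing $e_k$
by $J_k$, we get
\begin{equation}\label{eq:weak}
 \|\E[g(Z_k)e_k]\|\le C\alpha_k\|g\|_\infty .
\end{equation}
Expand $Y_kY_k^\top$ and condition on $\mathcal H_{k-1}$. The terms linear in
$e_{k-1}$ contribute $O(\alpha_k)$ by \eqref{eq:weak}, and the quadratic term
does so by Lemma~\ref{lem:moments}. With \eqref{eq:covD} and
Lemma~\ref{lem:doob}, this gives
$\E X_kX_k^\top=Q_k\Sigma_\eps Q_k^\top+O(\alpha_k)$. Summation proves the bound
on $\Xi_n-\Sigma_n$.

In the same way, \eqref{eq:weak} gives $\E u_j=O(\alpha_j)$ and
$\E h_j=\pi(\check A\eps)+O(\alpha_j)$. Since $\pi(\check A\eps)=v_\pi$, the
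expansion of $a_n$ follows from \eqref{eq:sum}.

\smallskip\noindent\emph{Independent observations.}
Now $\phi_j=0$ in \eqref{eq:sum}, so $\|a_n\|\lesssim n^{-1/2}$ and
$X_k=-Q_k(\eps_k+\widetilde A_ke_{k-1})$. By the equation defining $\Lambda$,
the matrix $\Delta_k=\Cov J_k-\alpha_k\Lambda$ satisfies
\[
 \Delta_k=(I_d-\alpha_k\bar A)\Delta_{k-1}(I_d-\alpha_k\bar A)^\top
 +O(\alpha_k^{1+1/\gamma}+\alpha_k^3).
\]
By \eqref{eq:steps} and Lemma~\ref{lem:moments},
\begin{equation}\label{eq:covJ}
 \Cov J_k=\alpha_k\Lambda+o(\alpha_k),\qquad
 \E e_ke_k^\top=\alpha_k\Lambda+o(\alpha_k).
\end{equation}
Also $\E e_k=G_{1:k}e_0=o(\alpha_k)$. Hence
$\E Y_kY_k^\top=\Sigma_\eps+\alpha_k\E[\widetilde A_1\Lambda\widetilde A_1^\top]+o(\alpha_k)$.
The limit $L'$ follows from \eqref{eq:Qaverage} and
$n^{\gamma-1}\sum_{k<n}\alpha_k\to c_0/(1-\gamma)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ball} K.~Ball. The reverse isoperimetric problem for Gaussian measure.
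\emph{Discrete Comput. Geom.} 10 (1993), 411--420.

\bibitem{bentkus} V.~Bentkus. On the dependence of the Berry--Esseen bound on
dimension. \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.

\bibitem{bmp} A.~Benveniste, M.~M\'etivier and P.~Priouret.
\emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{bolthausen} E.~Bolthausen. Exact convergence rates in some martingale
central limit theorems. \emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{bmns} B.~Butyrin, E.~Moulines, A.~Naumov and S.~Samsonov. Sharp
Gaussian approximation for Polyak--Ruppert averaged linear stochastic
approximation. arXiv:2611.15442, 2026.

\bibitem{butyrin} B.~Butyrin, E.~Moulines, A.~Naumov, S.~Samsonov, Q.-M.~Shao
and Z.-S.~Zhang. Improved central limit theorem and bootstrap approximations
for linear stochastic approximation. Preprint, 2025.

\bibitem{cqz} Z.-J.~Cai, Y.-J.~Qin and Z.-S.~Zhang. Berry--Esseen bounds for
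stochastic approximation with Markovian noise. arXiv:2610.35538, 2026.

\bibitem{cai} Z.-J.~Cai, J.-C.~Yang and Z.-S.~Zhang. Improved Berry--Esseen
bounds for multivariate nonlinear statistics in convex distance.
arXiv:2610.10022, 2026.

\bibitem{jirak} M.~Jirak. Berry--Esseen theorems under weak dependence.
\emph{Ann. Probab.} 44 (2016), 2024--2063.

\bibitem{lauand} C.~K.~Lauand and S.~Meyn. Revisiting step-size assumptions in
stochastic approximation. Preprint, 2024.

\bibitem{ling} Z.~Ling. The multivariate Berry--Esseen theorem with an absolute
constant. arXiv:2611.02195, 2026.

\bibitem{mt} S.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic
Stability}, 2nd ed. Cambridge University Press, 2009.

\bibitem{pj} B.~T.~Polyak and A.~B.~Juditsky. Acceleration of stochastic
approximation by averaging. \emph{SIAM J. Control Optim.} 30 (1992), 838--855.

\bibitem{raic} M.~Rai\v{c}. A multivariate Berry--Esseen theorem with explicit
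constants. \emph{Bernoulli} 25 (2019), 2824--2853.

\bibitem{rm} H.~Robbins and S.~Monro. A stochastic approximation method.
\emph{Ann. Math. Statist.} 22 (1951), 400--407.

\bibitem{ruppert} D.~Ruppert. Efficient estimations from a slowly convergent
Robbins--Monro process. Technical report, Cornell University, 1988.

\bibitem{samsonov} S.~Samsonov, E.~Moulines, Q.-M.~Shao, Z.-S.~Zhang and
A.~Naumov. Gaussian approximation and multiplier bootstrap for Polyak--Ruppert
averaged linear stochastic approximation with applications to TD learning.
\emph{NeurIPS}, 2024.

\bibitem{markovlsa} S.~Samsonov, M.~Sheshukova, E.~Moulines and A.~Naumov.
Statistical inference for linear stochastic approximation with Markovian noise.
arXiv:2505.19102, 2025.

\bibitem{wass} Wasserstein rates in the multivariate martingale central limit
theorem. Preprint, arXiv:2612.18228, 2026.

\bibitem{wumart} W.~Wu. Berry--Esseen bounds for multivariate martingale
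difference sequences in the convex distance. arXiv:2612.21113, 2026.

\bibitem{wu} W.~Wu, G.~Li, Y.~Wei and A.~Rinaldo. Statistical inference for
temporal difference learning with linear function approximation. Preprint, 2024.

\bibitem{markovtd} W.~Wu, Y.~Wei and A.~Rinaldo. Uncertainty quantification for
Markov chain induced martingales with application to temporal difference
learning. Preprint, 2025.

\bibitem{wbwu} W.~B.~Wu. Nonlinear system theory: another look at dependence.
\emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

\bibitem{zx} Y.~Zhang and Q.~Xie. Gaussian approximation in Wasserstein-$p$:
Markovian martingale differences and stochastic approximation.
arXiv:2609.09480, 2026.

\end{thebibliography}
\end{document}
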